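\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\CR}{\mathcal R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\sub}{\subseteq}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}

\begin{document}

\title[Oscillation in o-minimal structures]{Oscillation in o-minimal structures and minimal flows of definable groups}
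\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CR$ be an o-minimal expansion of the real field. We prove that the uniform closure of the span of the functions $e^{if}$, with $f$ definable, is closed under suprema, infima and integration. Thus $\CR$ together with $e^{ix}$ eliminates quantifiers in continuous logic. It has no new definable sets, is $\NTP$, and is decidable relative to $\CR$.

We then show that no other recurrent behaviour is tame. Let $\CR$ be Pfaffian closed, $G$ a definable group and $H$ a maximal $\mu$-stabilizer in $G$. The expansion of $\CR$ by a minimal $G$-flow is NIP exactly when the flow is a factor of $G/H$. It is $\NTP$ exactly when the flow is a factor of the one induced from the Bohr compactification of $H$.
\end{abstract}

\section{Introduction}

In \cite{PS2} Peterzil and Starchenko attached to a group $G$ definable in an o-minimal structure a compact $G$-space $S^\mu_G$. They proved that the stabilizers of its definable points, the $\mu$-stabilizers, are torsion-free definable groups. Over the reals $S^\mu_G$ is the largest $G$-ambit that the structure can see, and its minimal subflows are copies of $G/H$, where $H$ is a maximal $\mu$-stabilizer. For $G=(\RR,+)$ they are points, so not even the circle is visible. This is the basic limitation of o-minimality: nothing oscillates. The later theorems on o-minimal flows \cite{UY,PS3,PS4} describe the closure of the image of a definable set in a torus or a nilmanifold, but they keep the covering map outside the structure. Our goal is to determine which flows can be brought inside.

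In classical logic the circle cannot, even approximately. By Hieronymi's theorem \cite{Hi}, any set lying between $2\pi\ZZ$ and $2\pi\ZZ+[-1,1]$ defines $\ZZ$ over the real field. However, a compact space is naturally observed through continuous functions. Following Hrushovski's treatment of finite fields \cite{Hr}, we therefore use continuous logic. The field remains exact, formulas are bounded functions, and the quantifiers are $\sup$ and $\inf$, taken over the whole line.

Fix an o-minimal expansion $\CR$ of the real field. Let $\CA$ be the class of uniform limits of finite sums
\[ c_1e^{if_1}+\dots+c_ke^{if_k},\qquad c_j\in\CC,\quad f_j\colon\RR^n\to\RR \text{ definable}, \]
and let $\CR^\Psi$ be the expansion of $\CR$ by the predicate $\Psi(x)=e^{ix}$. No growth condition is imposed on the phases $f_j$.

\begin{thm}\label{intro1}
For every o-minimal expansion $\CR$ of the real field the following hold.
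\begin{enumerate}[leftmargin=*]
\item If $\varphi(x,y)\in\CA$ is real-valued, then $\sup_x\varphi$, $\inf_x\varphi$ and $\int_0^1\varphi\,dx$ are in $\CA$. In particular, $\CA$ is the class of all formulas of $\CR^\Psi$.
\item If the indicator function of $D\sub\RR^n$ is in $\CA$, then $D$ is definable in $\CR$.
\item $\CR^\Psi$ is $\NTP$.
\item The continuous theory of $\CR^\Psi$ is axiomatized by $\mathrm{Th}(\CR)$ and three elementary properties of $e^{ix}$. It is decidable relative to $\mathrm{Th}(\CR)$.
\end{enumerate}
\end{thm}

By (2), the expansion is still o-minimal as far as sets are concerned.

Now let $G$ be a definable group, and let $Y$ be a $G$-flow, that is, a compact Hausdorff $G$-space. For $y_0\in Y$ let $\CR(Y,y_0)$ be the expansion of $\CR$ by the predicates $g\mapsto f(gy_0)$, for $f\in C(Y)$. Write $bH$ for the Bohr compactification of the Lie group $H$, and $G\times_HbH$ for the induced $G$-flow. Our second theorem is a classification.

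\begin{thm}\label{intro2}
Assume that $\CR$ is Pfaffian closed. Let $G$ be a definable group, $H$ a maximal torsion-free definable subgroup, $Y$ a minimal $G$-flow and $y_0\in Y$.
\begin{enumerate}[leftmargin=*]
\item The following are equivalent:
\begin{enumerate}
\item $\CR(Y,y_0)$ is NIP;
\item $H$ fixes a point of $Y$;
\item $Y$ is a factor of $G/H$;
\item every formula of $\CR(Y,y_0)$ is a uniform limit of definable functions.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\CR(Y,y_0)$ is $\NTP$;
\item $H$ acts equicontinuously on some nonempty closed $H$-invariant set;
\item $Y$ is a factor of $G\times_HbH$;
\item every formula of $\CR(Y,y_0)$ is in $\CA$.
\end{enumerate}
\end{enumerate}
\end{thm}

Every o-minimal expansion of the real field has a Pfaffian closed o-minimal expansion \cite{Sp}. The theorem therefore applies to all minimal flows of all o-minimal groups over $\RR$, and in particular of all real algebraic groups. It shows that the $\NTP$ minimal flows of all definable groups can be added at the same time without losing $\NTP$, and that the result is exactly $\CR^\Psi$.

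For $G=\RR^n$ no assumption on $\CR$ is needed, and we obtain a model-theoretic characterization of almost periodicity: \emph{a uniformly recurrent function on $\RR^n$ gives an $\NTP$ expansion of the real field if and only if it is Bohr almost periodic}. For flows that are not minimal we prove only a necessary condition (Proposition~\ref{prop:wild}).

\medskip
\noindent{\bf Earlier work.} Theorem~\ref{intro1} is a real counterpart of Hrushovski's theorem on pseudofinite fields with an additive character \cite{Hr}. The place of the Weil bound is taken by the one-dimensional stabilizer of Peterzil and Steinhorn \cite{PSt}. The use of such stabilizers to study images in tori is due to \cite{PS3}. For types over $\RR$, Lemma~\ref{lem:torus} follows from that paper and is close to results of Boshernitzan \cite{Bo}. To treat alternating quantifiers we need it for arbitrary types over nonstandard parameters.

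For subanalytic phases, an exact theorem on stability under integration is proved in \cite{CCMRS}; it does not treat suprema. Approximate decidability with bounded quantifiers is proved in \cite{GAC}. Our proof of $\NTP$ is modelled on Chernikov's argument for generic predicates \cite{Ch}. Consequences of $\NTP$ for classical expansions of the real line are studied in \cite{HW}. The tame flows of topological dynamics \cite{Gl} correspond to NIP for the single formula $f(ghy_0)$, whereas we consider all formulas.

\medskip
\noindent{\bf Outline of the paper.} Section~2 sets up formulas and characters. In Section~3 we prove the part of Theorem~\ref{intro1} concerning quantifiers, definable sets and $\NTP$. Section~4 contains the proof of Theorem~\ref{intro2}, and Section~5 gives examples. The axioms are treated in Appendix~A and integration in Appendix~B.

\medskip
\noindent{\bf General conventions.} We write $L$ for the language of $\CR$ and $T$ for its theory. The words ``definable'', ``type'' and ``elementary map'', and the operator $\dcl$, refer to $L$ unless we say otherwise. Definable subsets of $\RR^n$ may involve parameters. We use basic o-minimality \cite{vdD} freely. The unit circle in $\CC$ is denoted by $\TT$.

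\section{Formulas and standard characters}

\subsection{Formulas}

Let $\Phi$ be a family of bounded complex-valued functions on definable sets, each extended by $0$ to the ambient space.

\begin{defn}\label{def:formula}
The \emph{formulas} of $(\CR,\Phi)$ form the smallest class of bounded functions $\RR^n\to\CC$, $n\geq0$, that contains $\Phi$ and the indicator functions of definable sets, and is closed under:
\begin{enumerate}[label=(\roman*)]
\item precomposition with definable maps;
\item applying a continuous function to finitely many members;
\item uniform limits;
\item taking the supremum of a real-valued member over one variable.
\end{enumerate}
\end{defn}

These are the definable predicates of continuous logic \cite{BBHU}, for the discrete metric on $\RR$.

\begin{rem}\label{rem:alg}
For each $n$, the members of $\CA$ on $\RR^n$ form a closed, self-adjoint, unital algebra. It contains $1_D=(1-e^{i\pi1_D})/2$ for each definable $D$, and hence every bounded definable function. So $\CA$ is closed under (i)--(iii), using the Stone--Weierstrass theorem for (ii).
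\end{rem}

\begin{defn}
Let $\varphi(x,y)$ be a real-valued formula, where $x,y$ are tuples.
\begin{enumerate}[leftmargin=*]
\item $\varphi$ has \emph{IP} if there are $r<s$ such that for every $m$ there are $b_1,\dots,b_m$ with the following property. For each $S\sub\{1,\dots,m\}$, some $x$ satisfies $\varphi(x,b_i)\leq r$ for $i\in S$ and $\varphi(x,b_i)\geq s$ for $i\notin S$.
\item $\varphi$ has $\TP$ if there are $r<s$ and $k$ such that for every $m$ there is an array $(b_{ij})_{1\leq i,j\leq m}$ with the following two properties. For each $\eta\in\{1,\dots,m\}^m$, some $x$ satisfies $\varphi(x,b_{i\eta(i)})\leq r$ for all $i$. For each $i$ and $x$, fewer than $k$ indices $j$ satisfy $\varphi(x,b_{ij})<s$.
\end{enumerate}
An expansion is \emph{NIP}, respectively $\NTP$, if none of its formulas has IP, respectively $\TP$.
\end{defn}

\subsection{Standard characters}

Let $M\models T$. Let $\CO$ be the ring of elements of $M$ bounded in absolute value by an integer, and let $\st\colon\CO\to\RR$ be the standard part map. For $A\sub M$ put $\CO(A)=\CO\cap A$. A definably closed subset of $M$ is an elementary substructure, and in particular a $\QQ$-vector space.

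\begin{defn}
A \emph{standard character} on a definably closed set $A$ is a homomorphism $\chi\colon(A,+)\to\TT$ such that $\chi(x)=e^{i\st(x)}$ for all $x\in\CO(A)$.
\end{defn}

Add to $L$ two function symbols $c,s$, and write $E=c+is$. Let $T^\Psi$ be the classical first-order theory consisting of $T$ and the axioms
\begin{equation}\label{axioms}
E(x+y)=E(x)E(y),\qquad |E(x)|=1,\qquad |E(x)-1-ix|\leq x^2 .
\end{equation}
The structure $(\CR,\cos,\sin)$ is a model of $T^\Psi$. In any model we put $\Psi=\st\circ E$.

\begin{claim}
In every model of $T^\Psi$, the map $\Psi$ is a standard character.
\end{claim}
\begin{proof}
It is a homomorphism into $\TT$. For $x\in\CO$ and every positive integer $n$ we have
\[ \Psi(x)=\Psi(x/n)^n=\bigl(1+i\st(x)/n+O(n^{-2})\bigr)^n. \]
Let $n\to\infty$.
\end{proof}

\section{O-minimal structures with a character}

\subsection{The image of a type in a torus}

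We first show that a standard character is automatically as generic as possible. The map $\Psi$ is applied to tuples coordinatewise.

\begin{lem}\label{lem:torus}
Let $N\models T^\Psi$, let $A\sub N$ be definably closed, and assume that $N$ is $|A|^+$-saturated in the language of $T^\Psi$. Let $p\in S_1(A)$ and let $\gamma=(\gamma_1,\dots,\gamma_n)$ be an $A$-definable map. Assume that for $t\models p$ the elements $\gamma_1(t),\dots,\gamma_n(t)$ are $\QQ$-linearly independent modulo $A+\CO$. Then
\[ \Psi\bigl(\gamma(p(N))\bigr)=\TT^n. \]
\end{lem}
\begin{proof}
Call the left-hand side $Z$. By saturation it is nonempty and closed. We argue by induction on $n$, the case $n=0$ being trivial.

Let $n\geq1$. No $\gamma_j(t)$ lies in $A$. Hence $p$ is not algebraic, and it contains an $A$-definable open interval $I$ on which $\gamma$ is $C^1$ and each $\gamma_j'$ has a constant nonzero sign. After shrinking $I$ and permuting the coordinates, we may assume that $|\gamma_j'|\leq|\gamma_1'|$ on $I$. The real numbers
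\[ v_j=\st\bigl(\gamma_j'(t)/\gamma_1'(t)\bigr) \]
are determined by comparison with rationals, so they do not depend on $t\in p(N)$. Note that $v_1=1$.

Take $t\in p(N)$ and a nonzero $r\in\QQ$. Since $\gamma_1(t)\notin A+\CO$, the elements $\gamma_1(t)$ and $\gamma_1(t)+r$ realize the same cut, and hence the same type, over $A$. Applying the inverse of $\gamma_1|_I$, we find $t'\in p(N)$ with $\gamma_1(t')=\gamma_1(t)+r$. By the Cauchy mean value theorem,
\[ \gamma_j(t')-\gamma_j(t)=r\,\gamma_j'(\xi_j)/\gamma_1'(\xi_j) \]
for some $\xi_j$ between $t$ and $t'$. The set $p(N)$ is convex, so $\xi_j\models p$. The right-hand side is therefore finite, with standard part $rv_j$. As $\Psi$ is standard,
\[ \Psi(\gamma(t'))=\Psi(\gamma(t))\cdot(e^{irv_1},\dots,e^{irv_n}). \]
Thus $Z$ is invariant under the closure $S$ of $\{(e^{irv_j})_j\colon r\in\QQ\}$, which is a subtorus of positive dimension.

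Choose an integer $m\times n$ matrix $P$ of rank $m<n$ such that the induced homomorphism $\TT^n\to\TT^m$ has kernel $S$. The map $P\gamma$ again satisfies the hypothesis. By induction $Z$ maps onto $\TT^m$. Since $Z$ is $S$-invariant, $Z=\TT^n$.
\end{proof}

\begin{rem}
When $A=\RR$, the line $\RR v$ is the $\mu$-stabilizer of $\tp(\gamma(t)/\RR)$. The proof does not require this type to be definable.
\end{rem}

\subsection{Extending maps}

\begin{prop}\label{prop:extend}
Let $A\sub B$ be definably closed subsets of a model of $T$, and let $\chi$ be a standard character on $B$. Let $N\models T^\Psi$ be $|B|^+$-saturated. Then every elementary map $\iota\colon A\to N$ with $\Psi\circ\iota=\chi|_A$ extends to an elementary map $\iota'\colon B\to N$ with $\Psi\circ\iota'=\chi$.
\end{prop}
\begin{proof}
By transfinite induction we may assume that $B=\dcl(Ab)$ for a single element $b$. Identify $A$ with $\iota(A)$ and let $p=\tp(b/A)$. We need $t\in p(N)$ such that
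\[ \Psi(f(t))=\chi(f(b)) \]
for every $A$-definable function $f$. By saturation it suffices to treat finitely many functions $f_1,\dots,f_m$.

The elements $f_j(b)$ generate a free abelian subgroup of the $\QQ$-vector space $B/(A+\CO(B))$. Choose $A$-definable functions $\gamma_1,\dots,\gamma_n$ whose values at $b$ represent a basis of this subgroup. Then
\[ f_j=\sum_l k_{jl}\gamma_l+a_j+u_j, \]
where $k_{jl}\in\ZZ$, $a_j\in A$, and $u_j$ is an $A$-definable function with $u_j(b)$ finite. For every $t\in p(N)$ the element $u_j(t)$ is finite and has the same standard part as $u_j(b)$. Hence $\Psi(u_j(t))=\chi(u_j(b))$.

The independence of the $\gamma_l(b)$ modulo $A+\CO$ is a property of $p$. By Lemma~\ref{lem:torus} there is $t\in p(N)$ with $\Psi(\gamma(t))=\chi(\gamma(b))$. This $t$ is as required.
\end{proof}

\subsection{Elimination of quantifiers}

\emph{For the rest of Section 3 we assume that $L$ has a constant for each real number.} Let $\UU$ be a sufficiently saturated elementary extension of the structure on $\RR$ in which \emph{all} relations are named. In particular, $\UU\models T^\Psi$. For a bounded function $\varphi\colon\RR^n\to\CC$ and $a\in\UU^n$, we write $\varphi(a)$ for the standard part of the value of $\varphi$ at $a$ in $\UU$. For real-valued $\varphi$ we then have $(\sup_x\varphi)(b)=\sup_{a\in\UU}\varphi(a,b)$.

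For $a,a'\in\UU^n$ write $a\equiv_\Psi a'$ if $\Psi(f(a))=\Psi(f(a'))$ for all definable $f\colon\RR^n\to\RR$. Taking $f=\pi1_D$ shows that $a$ and $a'$ then have the same type. So $a\equiv_\Psi a'$ holds exactly when $a\mapsto a'$ extends to an elementary map $\dcl(a)\to\dcl(a')$ that preserves $\Psi$.

\begin{claim}\label{claim:SW}
A bounded function $\varphi\colon\RR^n\to\CC$ is in $\CA$ if and only if $a\equiv_\Psi a'$ implies $\varphi(a)=\varphi(a')$.
\end{claim}
\begin{proof}
The bounded functions on $\RR^n$ are the continuous functions on the space of ultrafilters on $\RR^n$, and every ultrafilter is realized in $\UU^n$. By the Stone--Weierstrass theorem, a closed self-adjoint unital subalgebra consists of all continuous functions that agree at each pair of points which the subalgebra does not separate.
\end{proof}

\begin{thm}\label{thm:QE}
The class $\CA$ is closed under $\sup$ and $\inf$, and it is the class of formulas of $\CR^\Psi$.
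\end{thm}
\begin{proof}
Let $\varphi(x,y)\in\CA$ be real-valued and let $b\equiv_\Psi b'$. Given $a\in\UU$, Proposition~\ref{prop:extend} yields $a'$ with $(a,b)\equiv_\Psi(a',b')$. Then $\varphi(a,b)=\varphi(a',b')$. By symmetry, $\sup_x\varphi$ takes the same value at $b$ and at $b'$, so it is in $\CA$ by Claim~\ref{claim:SW}. For $\inf$, replace $\varphi$ by $-\varphi$.

By Remark~\ref{rem:alg}, every formula of $\CR^\Psi$ is now in $\CA$. The converse is clear.
\end{proof}

\begin{prop}
If $1_D\in\CA$, then $D$ is definable.
\end{prop}
\begin{proof}
Fix $a\in\UU^n$ and let $B=\dcl(a)$. The set $X$ of standard characters on $B$ is a coset of the Pontryagin dual of the discrete torsion-free group $B/\CO(B)$. Hence it is connected in the topology of pointwise convergence.

For $\chi\in X$, Proposition~\ref{prop:extend} with $A=\RR$ gives $a_\chi\models\tp(a)$ such that $\Psi(f(a_\chi))=\chi(f(a))$ for all definable $f$. The function $\chi\mapsto\varphi(a_\chi)$ is continuous on $X$ when $\varphi=e^{if}$, and hence for every $\varphi\in\CA$. For $\varphi=1_D$ it must be constant.

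Every realization of $\tp(a)$ is $\equiv_\Psi$-equivalent to some $a_\chi$. So $1_D(a)$ depends only on $\tp(a)$. By compactness $D$ is definable.
\end{proof}

\subsection{The absence of the tree property}

We use the following consequence of the dp-minimality of o-minimal theories and the subadditivity of dp-rank \cite[Chapter 4 and Appendix A]{Si}.

\begin{fact}\label{fact:dp}
In a model of $T$, given $n+1$ mutually indiscernible sequences and an $n$-tuple $a$, one of the sequences is indiscernible over $a$.
\end{fact}

\begin{thm}\label{thm:NTP}
The expansion $\CR^\Psi$ is $\NTP$.
\end{thm}
\begin{proof}
Suppose that $\varphi(x,y)\in\CA$ has $\TP$, with constants $r<s$, and let $n$ be the length of $x$. By Ramsey's theorem and compactness, there are $n+1$ sequences $(b_{ij})_{j\in\QQ}$ in $\UU$, mutually indiscernible in the full language of $\UU$, such that:
\begin{itemize}
\item some $a\in\UU^n$ satisfies $\varphi(a,b_{i0})\leq r$ for all $i$;
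\item for each $i$, no $a'\in\UU^n$ satisfies $\varphi(a',b_{ij})\leq r$ for all $j$.
\end{itemize}
By Fact~\ref{fact:dp} one of the sequences, which we call $(b_j)_{j\in\QQ}$, is $L$-indiscernible over $a$. Put
\[ A=\dcl(\{b_j\colon j\in\QQ\}),\qquad B=\dcl(Aa),\qquad V=A+\CO(B). \]

Each order automorphism $g$ of $\QQ$ induces an $L$-automorphism $\sigma_g$ of $B$ that fixes $a$ and sends $b_j$ to $b_{g(j)}$. It preserves $\Psi$ on $A$, because the sequence is indiscernible in the full language. It preserves $\Psi$ on $\CO(B)$, because it preserves standard parts. So $\sigma_g$ maps $V$ to itself and preserves $\Psi|_V$.

For $u=f(a,b_0)\in\dcl(ab_0)$ write $u[j]=f(a,b_j)$. This is well defined and additive in $u$, and $\sigma_g(u[j])=u[g(j)]$.

\begin{claim}\label{claim:relation}
Suppose that $v+\sum_{j\in J}u_j[j]=0$, where $J\sub\QQ$ is finite, $v\in V$ and $u_j\in\dcl(ab_0)$. Then $\Psi(u_j[j])=\Psi(u_j)$ for each $j\in J$.
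\end{claim}
\begin{proof}
Fix $j\in J$ and put $u=u_j$. Choose $g$ that fixes $J\setminus\{j\}$ pointwise and moves $j$ to some $j'>j$. Apply $\sigma_g$ to the relation and subtract. This gives $u[j']-u[j]\in V$.

The order automorphisms of $\QQ$ act transitively on increasing pairs. Hence $u[l']-u[l]\in V$ for all $l<l'$, and $c=\Psi(u[l']-u[l])$ does not depend on the pair. Using three indices we get $c^2=c$, so $c=1$. Thus $\Psi(u[l])$ is independent of $l$, and $u[0]=u$.
\end{proof}

We now define
\[ \chi\Bigl(v+\sum_{j\in J}u_j[j]\Bigr)=\Psi(v)\prod_{j\in J}\Psi(u_j). \]
If the argument on the left is $0$, then by Claim~\ref{claim:relation} the right-hand side equals $\Psi(0)=1$. So $\chi$ is a well-defined character on a subgroup of $B$ containing $V$. Extend it to $B$, using the divisibility of $\TT$. The result is a standard character that agrees with $\Psi$ on $A$.

By Proposition~\ref{prop:extend} there is $a'\in\UU^n$ such that, for all definable $f$ and all $j$,
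\[ \Psi(f(a',b_j))=\chi(f(a,b_j))=\Psi(f(a,b_0)). \]
That is, $(a',b_j)\equiv_\Psi(a,b_0)$. Hence $\varphi(a',b_j)\leq r$ for all $j$, a contradiction.
\end{proof}

\section{Flows of definable groups}

\subsection{The subgroup $H$}

Let $G$ be a definable group. It is a Lie group, and by \cite[Claim 3.1]{PS2} we may regard it as a closed definable submanifold of some $\RR^n$. We need two structural results.

\begin{fact}\label{fact:H}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item \cite[Fact 3.25, Theorem 3.26]{PS2} The maximal torsion-free definable subgroups of $G$ are conjugate, and they are the maximal $\mu$-stabilizers. If $H$ is one of them, then $G=CH$ for a compact definable set $C$.
\item \cite{PS1} A torsion-free definable group $H$ of dimension $d$ has a chain of definable subgroups $\{e\}=H_0\lhd H_1\lhd\dots\lhd H_d=H$ in which each quotient $H_i/H_{i-1}$ is isomorphic to $\RR$ as a Lie group.
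\end{enumerate}
\end{fact}

Fix such $H$, $C$ and $H_i$. By (2), $H$ is connected, simply connected and solvable. Its Bohr compactification $bH$ is thus a compact connected solvable group, and so it is abelian. Every continuous character of $H$ has the form $e^{i\lambda}$, where $\lambda\colon H\to\RR$ is a continuous homomorphism.

The flow $G\times_HbH$ is the quotient of $G\times bH$ by the relation $(gh,k)\sim(g,hk)$ for $h\in H$, with $G$ acting on the left. We write $[g,k]$ for its points. It is a minimal flow, fibred over $G/H$ with fibre $bH$.

\medskip
\emph{For the rest of Section 4 we assume that $\CR$ is Pfaffian closed.} We use only the following consequence \cite{Sp}: a function on a connected definable open set, whose partial derivatives are definable $C^1$-functions, is itself definable.

\begin{claim}\label{claim:hom}
Every continuous homomorphism $\lambda\colon H_i\to\RR$ is definable.
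\end{claim}
\begin{proof}
The differential of $\lambda$ is the left-invariant $1$-form determined by $d_e\lambda$, so it is definable. Cover $H_i$ by finitely many connected charts of a definable $C^3$-atlas, and apply the property above in each chart.
\end{proof}

\subsection{An expanding family}

The next claim is a substitute for dilations in the group $H$.

\begin{claim}\label{claim:expand}
There is a definable family of continuous maps $F_a\colon(0,1)^d\to H$, $a\in(0,\infty)^d$, with the following property. For every finite $K\sub H$ and every finite collection of nonempty open boxes $B\sub(0,1)^d$, there is $a$ such that each of the sets $F_a(B)$ contains a right translate of $K$.
\end{claim}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $F'_{a'}$ be such a family for $H_{d-1}$. Let $\lambda\colon H\to\RR$ be a continuous surjective homomorphism with kernel $H_{d-1}$. By Claim~\ref{claim:hom} and definable choice, $\lambda$ has a definable section $s$, which is continuous on some ray $[c,\infty)$. Put
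\[ F_{(b,a')}(t,x)=s(c+bt)\,F'_{a'}(x). \]

Let $K$ and the boxes $I_l\times B_l$ be given. Let $t_l$ be the midpoint of $I_l$. Choose $b$ so large that, with $u_l=c+bt_l$, we have $u_l+\lambda(K)\sub c+bI_l$ for every $l$. The elements
\[ k_l=s(u_l+\lambda(k))^{-1}\,k\,s(u_l),\qquad k\in K, \]
lie in $H_{d-1}$. As $k$ and $l$ vary they form a finite set $K'$. By induction there is $a'$ such that $F'_{a'}(B_l)\supseteq K'n_l$ for suitable $n_l\in H_{d-1}$. For $k\in K$ we then have
\[ k\,s(u_l)n_l=s(u_l+\lambda(k))\,k_ln_l\in F_{(b,a')}(I_l\times B_l).\qedhere \]
\end{proof}

We extend each $F_a$ by the value $e$ outside $(0,1)^d$.

\subsection{Ergodic measures}

In this subsection $Y$ is any $G$-flow in which the orbit of $y_0$ is dense. Let $\nu$ be an ergodic $H$-invariant Radon probability measure on $Y$, and let $Z$ be its support. Such measures exist because $H$ is amenable.

\begin{claim}\label{claim:indep}
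Let $U_1,\dots,U_m\sub Y$ be open sets that meet $Z$, and let $l\geq0$. There are parameters $a_1,\dots,a_l$, an element $g\in G$, and points $x_\eta$ for $\eta\in\{1,\dots,m\}^l$, such that
\[ F_{a_i}(x_\eta)\,g\,y_0\in U_{\eta(i)}\quad\text{for all $i$ and $\eta$}. \]
\end{claim}
\begin{proof}
By induction on $l$ we find $a_1,\dots,a_l$, nonempty open boxes $B_\eta\sub(0,1)^d$, and an open set $W\sub Y$ with $\nu(W)>0$, such that
\[ F_{a_i}(x)\,y\in U_{\eta(i)}\quad\text{for all } i\leq l,\ x\in B_\eta,\ y\in W. \]
This suffices, since $W$ contains a point $gy_0$. For $l=0$ take $(0,1)^d$ and $W=Y$.

Suppose this has been done for $l$. By ergodicity each open set $HU_j$ has full measure. By regularity there is a finite $K\sub H$ such that the set
\[ Y'=\{y\colon Ky\cap U_j\neq\emptyset\text{ for all }j\} \]
has measure greater than $1-\nu(W)/m^l$. By Claim~\ref{claim:expand}, choose $a_{l+1}$ and $h_\eta\in H$ such that $F_{a_{l+1}}(B_\eta)\supseteq Kh_\eta$ for every $\eta$.

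There are $m^l$ elements $h_\eta$, and $\nu$ is invariant. So some $y\in W\cap Z$ satisfies $h_\eta y\in Y'$ for all $\eta$. Hence, for each $\eta$ and $j$, some $x\in B_\eta$ satisfies $F_{a_{l+1}}(x)y\in U_j$. By continuity this remains true on a box $B_{\eta j}\sub B_\eta$ around $x$, and on a neighbourhood $W'\sub W$ of $y$ that works for all $\eta$ and $j$. Since $y\in Z$, we have $\nu(W')>0$.
\end{proof}

\begin{prop}\label{prop:wild}
If $\CR(Y,y_0)$ is NIP, then $Z$ is a point. If $\CR(Y,y_0)$ is $\NTP$, then $H$ acts equicontinuously on $Z$.
\end{prop}
\begin{proof}
Suppose that $Z$ has two points. Take a real-valued $f\in C(Y)$ with the values $0$ and $1$ at these points. Apply Claim~\ref{claim:indep} to $U_1=\{f<1/3\}$ and $U_2=\{f>2/3\}$. It shows that the formula $f(F_a(x)gy_0)$, with parameters $(a,g)$, has IP.

Now suppose that the action on $Z$ is not equicontinuous. Then for some $f\in C(Y)$ the family of functions $z\mapsto f(hz)$, $h\in H$, is not equicontinuous on $Z$. For $R\geq|e|$, where $|\cdot|$ is the Euclidean norm, put
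\[ \rho_R(y,y')=\max_{h\in H,\ |h|\leq R}|f(hy)-f(hy')|,\qquad \rho=\sup_R\rho_R. \]
Each $\rho_R$ is a continuous pseudometric on $Y$.

The space $(Z,\rho)$ is not totally bounded. Indeed, suppose that it has a finite $\delta$-net for each $\delta>0$. The restrictions of the functions $f(h\,\cdot)$ to such a net form a bounded subset of a finite-dimensional space. So finitely many of these functions approximate all the others within $\delta$ on the net, and hence within $3\delta$ on $Z$. The family would then be totally bounded in $C(Z)$, and so equicontinuous.

Consequently there is $\epsilon>0$ such that, for every $m$, there are $z_1,\dots,z_m\in Z$ and $R$ with $\rho_R(z_j,z_{j'})>8\epsilon$ for $j\neq j'$. Let
\[ U_j=\{y\colon\rho_R(y,z_j)<\epsilon\}, \]
and choose $g_j\in G$ with $g_jy_0\in U_j$. Take $a_i$, $g$ and $x_\eta$ from Claim~\ref{claim:indep}, with $l=m$. The function
\[ \varphi(x;a,R,g,g')=\rho_R\bigl(F_a(x)gy_0,\ g'y_0\bigr) \]
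is a formula of $\CR(Y,y_0)$, and it does not depend on $m$. Put $b_{ij}=(a_i,R,g,g_j)$.

For all $i$ and $\eta$ we have $\varphi(x_\eta,b_{i\eta(i)})\leq2\epsilon$. On the other hand, $\rho_R(g_jy_0,g_{j'}y_0)>6\epsilon$ for $j\neq j'$. So for each $x$ and $i$, at most one $j$ satisfies $\varphi(x,b_{ij})<3\epsilon$. Thus $\varphi$ has $\TP$.
\end{proof}

\subsection{Proof of Theorem~\ref{intro2}}

Let $Y$ be minimal. We begin with (2).

(a)$\Rightarrow$(b). This is Proposition~\ref{prop:wild}.

(b)$\Rightarrow$(c). Let $Z$ be the given set and let $z\in Z$. By the Arzel\`a--Ascoli theorem, the image of $H$ in the homeomorphism group of $Z$ has compact closure. So the action of $H$ on $Z$ extends to $bH$. The map $[g,k]\mapsto g(kz)$ from $G\times_HbH$ to $Y$ is well defined, continuous and equivariant. It is onto because $Y$ is minimal.

(c)$\Rightarrow$(d). Let $\pi\colon G\times_HbH\to Y$ be a factor map, and write $y_0=\pi[g_0,k_0]$. By definable choice, $gg_0=c(g)h(g)$ for definable maps $c\colon G\to C$ and $h\colon G\to H$. For $f\in C(Y)$ we have
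\[ f(gy_0)=\tilde f\bigl(c(g),h(g)\bigr),\qquad\text{where }\ \tilde f(c,k)=f(\pi[c,kk_0]). \]
The function $\tilde f$ is continuous on the compact space $C\times bH$. As $bH$ is abelian, $\tilde f$ is a uniform limit of finite sums $\sum_jP_j(c)\chi_j(k)$, with $P_j$ polynomials and $\chi_j$ characters. Hence $f(gy_0)$ is a uniform limit of sums
\[ \sum_jP_j(c(g))\,e^{i\lambda_j(h(g))}, \]
where the homomorphisms $\lambda_j$ are definable by Claim~\ref{claim:hom}. These sums are in $\CA$ by Remark~\ref{rem:alg}. By Theorem~\ref{thm:QE}, all formulas of $\CR(Y,y_0)$ are in $\CA$.

(d)$\Rightarrow$(a). This is Theorem~\ref{thm:NTP}.

\smallskip
In (1), the implication (a)$\Rightarrow$(b) is Proposition~\ref{prop:wild}. For (b)$\Rightarrow$(c), send $gH$ to $gz$, where $z$ is the fixed point.

For (c)$\Rightarrow$(d), repeat the computation above with $bH$ replaced by the trivial group. It shows that each $f(gy_0)$ is a uniform limit of bounded definable functions. The class of such limits is closed under the operations of Definition~\ref{def:formula}.

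For (d)$\Rightarrow$(a), suppose that $\varphi$ has IP with constants $r<s$. Choose a definable $\psi$ within $(s-r)/3$ of $\varphi$. Then the definable set $\{\psi\leq(r+s)/2\}$ has the independence property, which is impossible in an o-minimal structure. \qed

\begin{rem}\label{rem:Rn}
Pfaffian closedness was used only in Claim~\ref{claim:hom}. For $G=\RR^n$ that claim concerns linear maps, so the results of this section hold over every $\CR$.
\end{rem}

\section{Some examples}

\subsection{Uniform limits are necessary}

Consider the formula
\[ \Theta(b)=\sup_{s,t}\ \inf_x\ \bigl(|e^{ix}-e^{is}|+|e^{ibx}-e^{it}|\bigr). \]
By Kronecker's theorem, $\Theta(b)>0$ exactly when $b$ is rational. So $\Theta$ is not piecewise continuous, and it is not a finite sum of functions $ce^{if}$. It is nevertheless in $\CA$, as $\Theta(p/q)=O(1/q)$ for $p/q$ in lowest terms. Continuous logic sees the rationals of each bounded denominator, but not the set $\QQ$.

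\subsection{The group $G=\RR^n$}

Let $f\colon\RR^n\to\CC$ be bounded and uniformly continuous. Let $Y$ be the closure of its translates in the topology of locally uniform convergence. The evaluation maps separate the points of $Y$, so $(\CR,f)$ and $\CR(Y,f)$ have the same formulas. The function $f$ is \emph{uniformly recurrent} if $Y$ is minimal, and it is Bohr almost periodic exactly when $Y$ is equicontinuous. Here $H=G$, so Remark~\ref{rem:Rn} gives the following.

\begin{cor}
Let $\CR$ be any o-minimal expansion of the real field, and let $f$ be uniformly recurrent. Then $(\CR,f)$ is NIP if and only if $f$ is constant. It is $\NTP$ if and only if $f$ is Bohr almost periodic.
\end{cor}

In particular $\CR^\Psi$ has IP, so $\NTP$ cannot be improved to NIP in Theorem~\ref{intro1}.

\subsection{Semisimple groups and lattices}

Assume that $\CR$ is Pfaffian closed. Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple linear Lie group. Then $H=AN$ and $bH=bA$. The NIP minimal flows are the factors of $G/AN$, such as the flag manifolds. The $\NTP$ ones are the factors of $G\times_{AN}bA$. For $G=\mathrm{SL}(2,\RR)$ and $q>1$, the Hopf torus $(\RR^2\setminus\{0\})/q^{\ZZ}$ is $\NTP$ but not NIP.

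Now let $\Gamma$ be a lattice in $G$, where $G$ is either noncompact simple or nonabelian unipotent. Let $Y$ be $G/\Gamma$, with a point at infinity added if it is not compact. The invariant measure has full support and is $H$-ergodic, by Moore's theorem in the simple case.

If $H$ acted equicontinuously, it would act through the abelian group $bH$. The nontrivial connected group $[H,H]$ would then fix every point and lie in $\Gamma$, which is impossible. By Proposition~\ref{prop:wild}, $\CR(Y,e\Gamma)$ has $\TP$. So the closure theorem for tori \cite{PS3} belongs to an $\NTP$ theory, while the one for nonabelian nilmanifolds \cite{PS4} does not.

\appendix

\section{Axioms and decidability}

Here $L$ is the original language of $\CR$, with no added constants. We consider sentences
\[ \sigma=Q_1x_1\cdots Q_nx_n\,P(x), \]
where each $Q_j$ is $\sup$ or $\inf$, and $P$ is a polynomial over $\QQ$ in the $c(x_j)$, the $s(x_j)$ and indicator functions of $L$-formulas. Every sentence of continuous logic can be approximated by these \cite[Section 6]{BBHU}. For $M\models T^\Psi$, the value $\sigma^M\in\RR$ is obtained by applying the quantifiers to $\st P(x)$.

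\begin{thm}
The value $\sigma^M$ is the same for all models $M$ of $T^\Psi$. If $L$ is countable and effectively given, then this value can be computed to any prescribed accuracy from $\sigma$ and an oracle for $T$.
\end{thm}
\begin{proof}
For $r\in\QQ$, let $\sigma_r$ be the classical sentence obtained by replacing $\sup$ with $\forall$, $\inf$ with $\exists$, and $P$ with $P\leq r$. By induction on the number of quantifiers,
\begin{equation}\label{eq:value}
\sigma^M<r\ \Rightarrow\ M\models\sigma_r\ \Rightarrow\ \sigma^M\leq r .
\end{equation}
So $\sigma^M$ is unchanged in elementary extensions. It is therefore enough to compare two sufficiently saturated models $M$ and $N$.

Consider the $\Psi$-preserving elementary bijections between small definably closed subsets of $M$ and $N$. There is at least one, because $\dcl(\emptyset)$ embeds in $\RR$ and so consists of finite elements. By Proposition~\ref{prop:extend} they form a back-and-forth system. They preserve $\st P$, so induction on the quantifiers gives $\sigma^M=\sigma^N$.

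By \eqref{eq:value} and G\"odel's completeness theorem, the common value is the infimum of those $r$ for which $T^\Psi\vdash\sigma_r$. The same applies to $-\sigma$. Enumerating proofs from $T$ and \eqref{axioms} thus gives upper and lower bounds converging to the value.
\end{proof}

\section{Integration}

\begin{prop}
If $\varphi(x,y)\in\CA$, with $x$ a single variable, then $\int_0^1\varphi(x,y)\,dx$ is in $\CA$.
\end{prop}
\begin{proof}
By linearity and uniform approximation we may assume that $\varphi=e^{if}$. By cell decomposition there is $N$ such that, for each $y$, the interval $[0,1]$ is the union of at most $N+1$ points and at most $N$ open intervals on which $f(\cdot,y)$ is $C^1$ with monotone derivative.

Fix $M>0$. Let $D$ be the definable set of pairs $(x,y)$ with $0<x<1$ at which $\partial_xf$ exists and $|\partial_xf|\leq M$. Up to finitely many points, $[0,1]\setminus D_y$ is a union of at most $2N$ intervals on which $\partial_xf$ is monotone and $|\partial_xf|>M$. By van der Corput's first derivative estimate \cite[Chapter VIII]{St},
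\[ \Bigl|\int_{[0,1]\setminus D_y}e^{if(x,y)}\,dx\Bigr|\leq\frac{6N}{M}. \]

Apart from at most $N+1$ points, $D_y$ is a union of at most $N$ intervals on which $e^{if(\cdot,y)}$ is $M$-Lipschitz. Hence the Riemann sums
\[ \frac1k\sum_{j=1}^k1_D(j/k,y)\,e^{if(j/k,y)} \]
converge to $\int_{D_y}e^{if(x,y)}\,dx$ as $k\to\infty$, uniformly in $y$. These sums are in $\CA$. Letting $M\to\infty$ proves the proposition and completes the proof of Theorem~\ref{intro1}.
\end{proof}

\end{document}
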